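\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[Gradient Yamabe solitons from one Jacobi field]{The structure of gradient Yamabe solitons\\ from one Jacobi field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, Sun and Zhang that a nontrivial complete gradient Yamabe soliton is a global warped product over a line or a half-line. Along a geodesic tangent to the gradient of the potential, the derivative of the potential times any parallel normal field is a Jacobi field. This gives the metric for all times in one computation, with or without a critical point. The proof needs no continuation of a local splitting and no smoothness analysis at the pole, and it does not assume the triviality of compact solitons.
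\end{abstract}

\maketitle

\section{The theorem and its known proofs}

Let $(M^n,g)$ be a complete connected Riemannian manifold, $n\ge2$, with scalar curvature $R$. It is a \emph{nontrivial gradient Yamabe soliton} if there are a nonconstant smooth function $f$ and a constant $\rho$ such that
\begin{equation}\label{sol}
\nabla^2f=\lambda g,\qquad \lambda=R-\rho .
\end{equation}

\begin{theorem}[Cao--Sun--Zhang {\cite[Theorem 1.2]{CSZ}}]
On a nontrivial complete gradient Yamabe soliton, $|\nabla f|$ is constant on each regular level set of $f$, and one of the following holds.
\begin{enumerate}
\item[(i)] The function $f$ has exactly one critical point $p$, the soliton $(M,g,f)$ is rotationally symmetric about $p$, and
\[
(M,g)=([0,\infty),dr^2)\times_{|\nabla f|}(\mathbb S^{n-1},\bar g),
\]
where $\bar g$ is the round metric of radius $1/|R(p)-\rho|$.
\item[(ii)] The function $f$ has no critical point, and
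\[
(M,g)=(\RR,dr^2)\times_{|\nabla f|}(N^{n-1},\bar g),
\]
where $\bar g$ has constant scalar curvature $\bar R$. If $\Ric\ge0$, then $|\nabla f|$ is constant. If $R\ge0$, then either $\bar R>0$, or $R=\bar R=0$ and $|\nabla f|$ is constant.
\end{enumerate}
\end{theorem}

When $|\nabla f|$ is constant in (ii), absorbing this constant into $\bar g$ makes $(M,g)$ the Riemannian product $\RR\times N$.

\subsection*{Known proofs}
For an arbitrary function $\lambda$, the local structure of solutions of $\nabla^2f=\lambda g$ goes back to Brinkmann \cite{Br} and the global structure to Tashiro \cite{Ta}; see also \cite{Ku,CC}. Daskalopoulos and Sesum \cite{DS} proved rotational symmetry for locally conformally flat gradient Yamabe solitons of positive sectional curvature.

The shortest route to the Theorem that we know is the one in \cite{CSZ} and in the simplified proof of Tashiro's theorem by Catino, Mantegazza and Mazzieri \cite{CMM}. It has four parts.
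\begin{enumerate}
\item[(a)] Split the metric near a regular level set, by integrating a first-order equation that is singular at the critical points of $f$.
\item[(b)] Extend the splitting to a maximal interval, and show that each finite end is a single point and that nothing else in $M$ is missed. This is only sketched in \cite{CSZ,CMM}; a detailed argument is in \cite[\S3]{WY}.
\item[(c)] Show that the fibre is round if there is a finite end. This uses a smoothness criterion in \cite{CSZ}, and curvature limits and a Taylor expansion of $g$ in \cite{CMM}.
\item[(d)] Exclude two finite ends by a separate theorem, the triviality of compact solitons. For $n\ge3$ this follows from the Bianchi identity and integration over $M$ \cite{Hsu,CMM}. Surfaces need another argument, such as that of \cite{CLT}.
\end{enumerate}

The work closest to ours is that of Wu and Ye \cite{WY} on generalizations of Obata's theorem \cite{Ob}. Assuming that $\lambda$ is a smooth function of $f$, they show by ODE uniqueness that a critical point is nondegenerate and that $f$ is radial about it. From this they compute the Jacobi fields vanishing there and the exponential map \cite[\S1]{WY}. They treat the case without critical points by a separate flow argument, and general $\lambda$ in a further step. Innami and Kim \cite{IK} also use Jacobi equations to characterize warped products.

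\subsection*{What is new}
The contribution is the proof, which reverses the order of the argument in \cite{WY}. We obtain the Jacobi field first, on a single geodesic, knowing nothing about $\lambda$, the level sets or the critical set. The Jacobi equation is linear and stays regular at critical points. Its uniqueness theorem gives the nondegeneracy of a critical point, the radial dependence of $f$, and the metric for all $r\in\RR$, and the same computation serves for (i) and (ii).

This computation replaces (a). The continuation argument in (b) and all of (c) disappear, and (d) becomes an identity in one variable. We use only the Hopf--Rinow theorem, the basic properties of geodesics and Jacobi fields, and the Gauss equation.

Several ingredients are known. The curvature identity \eqref{ricci} is classical, and the first assertion of the Lemma is proved as in \cite{WY}. For $n\ge3$, the function $m$ in Step 2 is a multiple of one used by Maeta \cite{Ma} to study shrinking solitons of type (ii). For $n=2$ it gives the integration used by Chen, Lu and Tian \cite{CLT}. The concavity argument in Step 4 is that of \cite{CSZ}.

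\section{The proof}

Put $X=\nabla f$ and $\Rm(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. Equation \eqref{sol} says that $\nabla_VX=\lambda V$ for all $V$. Differentiating once gives
\begin{equation}\label{ricci}
\Rm(U,V)X=d\lambda(U)\,V-d\lambda(V)\,U .
\end{equation}

\begin{lemma}
Let $\gamma\colon\RR\to M$ be a geodesic with unit tangent $T$, and suppose that $X(\gamma(0))$ is a multiple of $T(0)$, possibly zero. Put $\varphi=(f\circ\gamma)'$. Then $\varphi'=\lambda$ and $X=\varphi T$ along $\gamma$. Moreover, $\varphi W$ is a Jacobi field for every parallel field $W\perp T$.
\end{lemma}

\begin{proof}
We have $\varphi'=\nabla^2f(T,T)=\lambda$, so $X-\varphi T$ is parallel. It vanishes at $0$, hence everywhere. Now \eqref{ricci} gives
\[
\Rm(\varphi W,T)T=\Rm(W,T)X=d\lambda(W)\,T-\varphi''W .
\]
The left side is orthogonal to $T$, so $d\lambda(W)=0$. What remains is the Jacobi equation
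\begin{equation}\label{jacobi}
(\varphi W)''+\Rm(\varphi W,T)T=0. \qedhere
\end{equation}
\end{proof}

\subsection*{Step 1. The metric}
We choose a connected Riemannian manifold $(N^{n-1},g_N)$, a constant $k\ne0$, and unit speed geodesics $\gamma_x$, $x\in N$, to which the Lemma applies. Write $\varphi_x=(f\circ\gamma_x)'$.

\smallskip
\emph{Case (i): $f$ has a critical point.} Fix one, $p$. Let $N$ be the unit sphere in $T_pM$, and set
\[
k=\lambda(p),\qquad \gamma_x(r)=\exp_p(rx).
\]
Then $\varphi_x(0)=0$ and $\varphi_x'(0)=k$. If $k$ were $0$, the Jacobi fields $\varphi_xW$ would have zero initial data, so every $\varphi_x$ would vanish. Then $f$ would be constant on every geodesic from $p$, and hence on $M$. So $k\neq0$.

\smallskip
\emph{Case (ii): $f$ has no critical point.} Let $N$ be a component of a nonempty level set of $f$, with the induced metric. Since $d|X|^2=2\lambda\,df$, the function $|X|$ has a constant value $k>0$ on $N$. Set
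\[
\gamma_x(r)=\exp_x\bigl(rX(x)/k\bigr).
\]
Then $\varphi_x(0)=k$ and $\varphi_x'(0)=\lambda(x)$.

\smallskip
In both cases define $\Phi\colon\RR\times N\to M$ by $\Phi(r,x)=\gamma_x(r)$. A vector $w\in T_xN$ is also a vector at $\gamma_x(0)$ orthogonal to $\gamma_x'(0)$; let $W$ be its parallel extension along $\gamma_x$. The Jacobi field $J(r)=d\Phi_{(r,x)}(0,w)$ has initial data $(J(0),J'(0))$ equal to $(0,w)$ in case (i), and to $(w,\lambda(x)w/k)$ in case (ii). In both cases these are the initial data of $\varphi_xW/k$. By the Lemma,
\begin{equation}\label{J}
J=\varphi_xW/k\qquad\text{on all of }\RR .
\end{equation}
In particular $J$ is orthogonal to $\gamma_x'$, and so to $X=\varphi_x\gamma_x'$. As $N$ is connected, $f\circ\Phi$ depends only on $r$. Hence so does its $r$-derivative $\varphi_x(r)$, which we now call $\varphi(r)$. By \eqref{J} and the Lemma, on all of $\RR\times N$,
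\begin{equation}\label{metric}
\Phi^*g=dr^2+\varphi(r)^2\,\bar g,\qquad |\nabla f|\circ\Phi=|\varphi|,\qquad\text{where }\bar g=k^{-2}g_N .
\end{equation}

Where $\varphi\ne0$, the map $\Phi$ is therefore a local isometry from a warped product. There the slices $\{r\}\times N$ have scalar curvature $\bar R/\varphi^2$ and shape operator $(\varphi'/\varphi)\,\mathrm{Id}$. The trace of \eqref{jacobi} and the Gauss equation give
\begin{gather}
\Ric(T,T)=-(n-1)\varphi''/\varphi,\label{ric}\\
\bar R=\varphi^2R+2(n-1)\varphi\varphi''+(n-1)(n-2)(\varphi')^2,
\qquad\text{with } R=\varphi'+\rho. \label{gauss}
\end{gather}

\subsection*{Step 2. The warping function does not vanish}
Let $I=(0,\infty)$ in case (i) and $I=\RR$ in case (ii). We claim that $\varphi$ has no zero in $I$. In case (ii) this is clear from \eqref{metric}.

In case (i), suppose otherwise. Since $\varphi(0)=0$ and $\varphi'(0)=k\ne0$, there is a least positive zero $b$. Put
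\[
m=(n-1)\,\varphi^{n-2}\bigl(k^2-(\varphi')^2\bigr)-\frac{\rho}{n}\,\varphi^n ,
\]
where $\varphi^{n-2}$ means $1$ if $n=2$. The sphere $(N,\bar g)$ has $\bar R=(n-1)(n-2)k^2$, so on $(0,b)$ equation \eqref{gauss} gives
\[
m'=\varphi^{n-3}\varphi'\Bigl(\bar R-(n-1)(n-2)(\varphi')^2-2(n-1)\varphi\varphi''-\rho\varphi^2\Bigr)
=\varphi^{n-1}(\varphi')^2 .
\]
This does not change sign on $(0,b)$ and is nonzero for small $r>0$. Hence $m(b)\ne m(0)=0$. If $n\ge3$, this contradicts $\varphi(b)=0$.

If $n=2$, then $m(b)=k^2-\varphi'(b)^2$. By \eqref{J}, the map $\Phi(b,\cdot)$ is constant, with value $q$ say. So $x\mapsto\gamma_x'(b)$ maps the unit circle of $T_pM$ to that of $T_qM$. It is injective, because a geodesic is determined by its velocity at time $b$. Its differential is $w\mapsto J'(b)$, so by \eqref{J} it has constant speed $|\varphi'(b)/k|$. An injective map of constant speed between unit circles goes round exactly once, so this speed is $1$. Thus $m(b)=0$, again a contradiction.

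\subsection*{Step 3. The coordinates are global}
Let $M^*=M\setminus\{p\}$ in case (i) and $M^*=M$ in case (ii). By \eqref{metric} and Step 2, the set $\Phi(I\times N)$ contains no critical point, and $\Phi\colon I\times N\to M^*$ is a local isometry.

This map is \emph{onto}. In case (i), every point is joined to $p$ by a geodesic. In case (ii), every point is joined to the closed set $N$ by a shortest geodesic, which meets $N$ orthogonally and so lies on some $\gamma_x$.

It is also \emph{one-to-one}. Suppose that $\Phi(r,x)=\Phi(s,y)$. Since $f\circ\Phi$ is a strictly monotone function of $r\in I$, we have $r=s$. Then $\gamma_x'(r)=X/\varphi(r)=\gamma_y'(r)$, so $\gamma_x=\gamma_y$ and $x=y$.

Thus $\Phi\colon I\times N\to M^*$ is an isometry for the metric \eqref{metric}. The regular level sets of $f$ are the slices, and $|\nabla f|=|\varphi(r)|$ is constant on each of them. In case (i), $p$ is the only critical point, and $\exp_p$ is a bijective local diffeomorphism. Both $f\circ\exp_p$ and $\exp_p^*g$ are $O(n)$-invariant, and $\bar g$ is round of radius $1/|k|$. This proves (i).

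\subsection*{Step 4. The curvature statements in (ii)}
Here $\varphi>0$ on $\RR$. In \eqref{gauss}, the left side depends only on $x$ and the right side only on $r$, so $\bar R$ is constant.

A positive concave function on $\RR$ is constant. If $\Ric\ge0$, then $\varphi''\le0$ by \eqref{ric}, so $\varphi$ is constant. If $R\ge0$ and $\bar R\le0$, then $\varphi''\le0$ by \eqref{gauss}, so $\varphi$ is again constant. In that case \eqref{gauss} reads $0\ge\bar R=\varphi^2R\ge0$, so $R=\bar R=0$. This proves (ii) and the Theorem. \qed

\begin{remark}
The relation $\lambda=R-\rho$ enters only through the substitution $R=\varphi'+\rho$ in \eqref{gauss}. If $M$ is known to be noncompact, as it is in \cite{CSZ} by appeal to (d), Step 2 reduces to one sentence. A zero $b>0$ of $\varphi$ in case (i) would, by \eqref{J}, give every geodesic from $p$ a conjugate point at time $b$, and $M$ would be compact. So the Lemma and Steps 1 and 3 also prove the noncompact case of Tashiro's warped product theorem, for arbitrary $\lambda$.
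\end{remark}

\end{document}
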